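\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}

\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\conv}{conv}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Secant lines through fixed points]{Secant lines through fixed points of toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cox and Sidman found the dimension and degree of the secant variety of
the toric variety of a smooth polytope $P$, and determined when a
general point of it lies on only one secant line.  We give a short
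proof of their theorem.  If two vertices of $P$ are at least three
lattice steps apart along the edges, then uniqueness can be checked at
one point, the sum of the two torus-fixed points.  If there are no such
vertices, then $P$ is one of the exceptions.  We also correct a
misprint in one of the degree formulas.
\end{abstract}

\maketitle

\section{Introduction}

Let $X \subseteq \PP^r$ be a smooth irreducible complex projective
variety of dimension $n \ge 1$.  A \emph{secant line} is a line through
two distinct points of $X$, and these lines sweep out a dense subset of
the \emph{secant variety} $\Sec X$, whose dimension is at most $2n+1$.
For toric $X$ embedded by a complete linear system, Cox and Sidman
\cite{cs} computed the dimension and degree of $\Sec X$ and counted the
secant lines through its general point.  The aim of this paper is a
simpler proof of their result.

Several other methods apply to secant varieties of toric varieties.
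Lower bounds for the dimension come from disjoint simplices and from
tropical geometry \cite{draisma, lmr, ss}.  Cumulant coordinates
describe $\Sec X$ when the monomials of the embedding come from a
simplicial complex \cite{kmz, moz}.  When $r$ is large enough,
uniqueness of the secant line can be deduced from the dimension of the
next secant variety \cite{mm}.  To our knowledge, however, the only
proof of the whole theorem is the original one.

Two examples suggest where to look for another.

\begin{ex}
\label{ex:curves}
The segments of lengths $2$ and $3$ give the conic and the twisted
cubic.  The sums of their two torus-fixed points are the binary forms
$x^2+y^2$ and $x^3+y^3$.  The first is a sum of two squares in
infinitely many ways, while the second is a sum of two cubes in only
one way.
\end{ex}

\begin{ex}
\label{ex:cube}
Opposite vertices of the unit square are two steps apart.  The sum of
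their fixed points is the $2\times2$ identity matrix, which lies on
infinitely many secant lines of $\PP^1\times\PP^1$.  Opposite vertices
of the unit cube are three steps apart, and the corresponding diagonal
tensor lies on just one secant line of $(\PP^1)^3$.
\end{ex}

We will see that the difference between two steps and three accounts
for all smooth polytopes.  The statement needs some notation.

An $n$-dimensional lattice polytope $P \subset \RR^n$ is \emph{smooth}
if the primitive edge directions at each vertex form a basis of
$\ZZ^n$.  The monomials $t^u$, $u \in P\cap\ZZ^n$, parametrize a dense
subset of a smooth variety $X_P \subseteq \PP^r$.  Two polytopes are
\emph{equivalent} if an affine automorphism of $\ZZ^n$ takes one to the
other; their varieties are then projectively equivalent.  Put $\Delta_n
= \conv(0,e_1,\dots,e_n)$.  Deleting the lattice points of a
$k$-dimensional face of $2\Delta_n$ and taking the convex hull of the
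remaining ones gives the polytope $(2\Delta_n)_k$.  Finally,
$Bl_k(\PP^n)$ is $\PP^n$ blown up along a coordinate $k$-plane.

\begin{thm}[{\cite[Theorem 1.4]{cs}}]
\label{thm:main}
For a smooth polytope $P$ of dimension $n$, the variety $\Sec X_P$ has
the following dimension and degree, according to the equivalence class
of $P$:
{\footnotesize
\[
\renewcommand{\arraystretch}{1.9}
\setlength{\arraycolsep}{3pt}
\begin{array}{|c|c|c|c|}\hline
P & X_P & \dim & \deg\\ \hline\hline
\Delta_n & \PP^n & n & 1\\ \hline
2\Delta_n & \nu_2(\PP^n) & 2n & \binom{2n-1}{n-1}\\ \hline
(2\Delta_n)_k & Bl_k(\PP^n) & 2n &
\sum\limits_{1\le i<j\le n-k}
\bigl[\binom{n}{n-k-i}\binom{n-1}{n-k-j}
-\binom{n}{n-k-j}\binom{n-1}{n-k-i}\bigr]\\[6pt] \hline
\Delta_\ell\times\Delta_{n-\ell} & \PP^\ell\times\PP^{n-\ell} & 2n-1 &
\prod\limits_{0\le i\le n-\ell-2}
\binom{\ell+1+i}{2}\big/\binom{2+i}{2}\\[6pt] \hline
\text{\rm all others} & X_P & 2n+1 &
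\frac12\bigl((\deg X_P)^2-\sum\limits_{i=0}^n\binom{2n+1}{i}
\int_{X_P}c(T_{X_P})^{-1}H^i\bigr)\\[6pt] \hline
\end{array}
\]}%
Here $0 \le k \le n-2$, $1 \le \ell \le n-1$, and $H$ is the hyperplane
class.  Moreover, a general point of $\Sec X_P$ lies on:
\begin{enumerate}
\item infinitely many secant lines in the first four rows, unless $X_P$
is itself a line;
\item exactly one secant line in the last row.
\end{enumerate}
\end{thm}

\begin{rmk}
Two corrections to the arXiv version of \cite{cs} have been made.  The
first is the trivial exception $P = \Delta_1$ in (1).  The second is in
the third row, where the lower entries of the binomial coefficients are
printed there as $n-i$ and $n-j$.  This makes no difference for $k=0$,
but for $(n,k) = (3,1)$ it gives degree $3$, although $\Sec X_P =
\PP^6$.
\end{rmk}

Call $P$ \emph{exceptional} if it belongs to one of the first four
rows.  The \emph{star} $N(v)$ of a vertex $v$ is the set consisting of
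$v$ and the first lattice point after $v$ on each of the $n$ edges at
$v$.  Two vertices have disjoint stars exactly when they are at least
three lattice steps apart along the edges of $P$.  Our proof yields the
following criterion.

\begin{cor}
\label{cor:stars}
A smooth polytope $P$ has $\dim\Sec X_P = 2n+1$ if and only if two of
its vertices have disjoint stars.
\end{cor}

The proof has three parts.  Section~\ref{sec:exceptional} fills in the
first four rows and shows that $P$ is exceptional if any two stars
meet.  Section~\ref{sec:degree} recalls the double point formula.
Section~\ref{sec:counting} shows that two disjoint stars force
uniqueness of the secant line, by computing a single fiber of the
secant map.

The main saving is in this last part.  In \cite{cs}, uniqueness is
proved in five cases, by projecting $X_P$ onto smaller toric varieties.
That argument uses a structure lemma for $3$-polytopes with unit edges,
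Catalano-Johnson's theorem on scrolls, Chern class computations for the
hexagon and the cube, and a lemma for passing from dimension $3$ to
dimension $n$.  We need none of these.  Nor do we need the ideals of
the exceptional secant varieties.  Only textbook facts about toric
charts \cite{fulton-t} and Chern classes \cite{fulton-i} are assumed.

Some of our ingredients have appeared before.  From \cite{cs} we take
standard position, the device of reading off a facet at the far end of
an edge (Lemma 2.8 and Case 2 of Theorem 4.1 there), and the comparison
of two points in a vertex chart (Theorem 5.1 there).  Laface and
Massarenti \cite[Proposition 3.4]{lm} observe that disjoint stars give
disjoint tangent spaces, in their study of polytopes whose edges all
have length at least $3$.  For Grassmannians and other cominuscule
varieties, uniqueness for sums of two points at distance at least $3$
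is proved in \cite{galgano, gs}; Lemma~\ref{lem:fiber} is a toric
analogue.  Theorem~\ref{thm:class} is an elementary counterpart of the
classification of conic-connected manifolds \cite{ir}, which we do not
use.  The degree computations follow the classical method of Segre
classes; see \cite{conca, fulton-i, ht} for degrees of determinantal
varieties in general.

\section{The exceptional polytopes}
\label{sec:exceptional}

In this section we compute the secant varieties of the exceptional
polytopes and then characterize these polytopes by their stars.

\subsection{Dimensions and degrees}
All of our degrees come from one formula.  Let $\cE$ be a subbundle of
the trivial bundle with fiber $\CC^{r+1}$ on a smooth projective
variety $B$, and let $\PP(\cE)$ be the bundle of lines in $\cE$.  If
the natural map $f:\PP(\cE)\to\PP^r$ is generically finite onto its
image $Y$, then by the definition of Segre classes
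\cite[Sections 3.1 and 3.2]{fulton-i},
\begin{equation}
\label{eq:segre}
\deg f\cdot\deg Y = \int_B c(\cE)^{-1}.
\end{equation}

\begin{thm}
\label{thm:rows}
The first four rows of the table in Theorem~\ref{thm:main} are correct.
\end{thm}

\begin{proof}
The first row is clear.  We treat $2\Delta_n$ as the case $k=-1$ of
$(2\Delta_n)_k$.  Listing the monomials shows that $X_P$ is the closure
of the set of points
\begin{align*}
&[a\otimes(a+b)], && \dim V = n-k,\ \dim W = k+1,
&& \text{for } (2\Delta_n)_k,\\
&[a\otimes b], && \dim V = n-\ell+1,\ \dim W = \ell+1,
&& \text{for } \Delta_\ell\times\Delta_{n-\ell},
\end{align*}
where $a\in V$ and $b\in W$.  The first is the graph of the projection
$\PP(V\oplus W)\dashrightarrow\PP(V)$, which is the blowup along
$\PP(W)$.  This identifies $X_P$.

Put $h=\dim V$, and let $\cU$ be the tautological bundle on the
Grassmannian $G$ of $2$-dimensional subspaces $U\subseteq V$.  In the
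two cases set
\[
\cE = S^2\cU\oplus(\cU\otimes W)\qquad\text{and}\qquad
\cE = \cU\otimes W.
\]
The sum of two of the above tensors lies in the fiber $\cE_U$ when
their first factors span $U$.  A general element of $\cE_U$ is such a
sum, as one sees in the first case by diagonalizing its component in
$S^2U$.  It is also a matrix of rank $2$ with column space $U$, so it
determines $U$.  Hence $\PP(\cE)$ maps birationally onto $\Sec X_P$.
The dimension is $2(h-2)+\operatorname{rank}\cE-1$, which is $2n$ in
the first case and $2n-1$ in the second.

Let $\alpha,\beta$ be the Chern roots of $\cU^*$.  The Schubert classes
of $G$ are the Schur polynomials in $\alpha,\beta$
\cite[Chapter 14]{fulton-i}.  So \eqref{eq:segre} says that $\deg\Sec
X_P$ is the coefficient of $\alpha^{h-1}\beta^{h-2}$ in the power
series $(\alpha-\beta)/c(\cE)$.  In the second case $c(\cE) =
(1-\alpha)^{\ell+1}(1-\beta)^{\ell+1}$, and we obtain
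\[
\binom{n-1}{\ell}^2-\binom{n}{\ell}\binom{n-2}{\ell}
=\frac{(n-1)!\,(n-2)!}{\ell!\,(\ell-1)!\,(n-\ell)!\,(n-\ell-1)!},
\]
which is the product in the fourth row.

In the first case
\[
c(\cE)=(1-2\alpha)(1-\alpha-\beta)(1-2\beta)
(1-\alpha)^{k+1}(1-\beta)^{k+1}.
\]
Write the coefficient as a residue and substitute
$\alpha=\sigma/(1+\sigma)$, $\beta=\tau/(1+\tau)$.  It becomes the
coefficient of $\sigma^{h-1}\tau^{h-2}$ in the product of
$(1+\sigma)^n(1+\tau)^{n-1}$ with
\[
\frac{\sigma-\tau}{(1-\sigma)(1-\tau)(1-\sigma\tau)}
=\sum_{1\le i<j}\bigl(\sigma^{j-1}\tau^{i-1}-\sigma^{i-1}\tau^{j-1}\bigr).
\]
Thus the degree is
\[
\sum_{1\le i<j\le h}\Bigl[\tbinom{n}{h-j}\tbinom{n-1}{h-i-1}
-\tbinom{n}{h-i}\tbinom{n-1}{h-j-1}\Bigr],
\]
and the identity $\binom{n-1}{m-1}=\binom{n}{m}-\binom{n-1}{m}$ turns
this into the sum in the third row.  When $k=-1$, the terms of that sum
with $j-i=d$ add up to $\binom{2n-1}{n-1+d}-\binom{2n-1}{n+d}$ by
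Vandermonde's identity.  Summing over $d\ge1$ leaves
$\binom{2n-1}{n}=\binom{2n-1}{n-1}$.
\end{proof}

\subsection{Classification}
Following \cite{cs}, we say that a vertex $v$ is in \emph{standard
position} if $v=0$ and $N(v)=\{0,e_1,\dots,e_n\}$.  By smoothness, this
can be arranged for any one vertex.  Then $P\subset\RR^n_{\ge0}$, and
the $2$-dimensional faces at $0$ are the polygons
$P_{ij}=P\cap(\RR e_i+\RR e_j)$.  Since $P$ is simple, the other $n-1$
edges at the far end of the $i$th edge lie one in each $P_{ij}$, $j\ne
i$.

\begin{lem}
\label{lem:edge}
Let $0$ be in standard position and suppose that $e_i$ is a vertex.
There are integers $m_j\ge0$, for $j\ne i$, such that:
\begin{enumerate}
\item $N(e_i)=\{0,e_i\}\cup\{e_j+m_je_i\mid j\ne i\}$.
\item $x_i\le1+\sum_{j\ne i}(m_j-1)x_j$ is a facet inequality of $P$.
\item The line $e_j+\RR e_i$ meets $P$ in the segment
$[e_j,e_j+m_je_i]$.
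\end{enumerate}
\end{lem}

\begin{proof}
The primitive edge directions at $e_i$ form a basis containing $-e_i$,
so the other one in $P_{ij}$ is $e_j+(m_j-1)e_i$ for some integer
$m_j$.  This gives (1), and $m_j\ge0$ because $P\subset\RR^n_{\ge0}$.
These $n-1$ edges span the facet in (2).  Both ends of the segment in
(3) lie in $P$, and it cannot be extended because of (2) and $x_i\ge0$.
\end{proof}

\begin{thm}
\label{thm:class}
If any two stars of a smooth polytope $P$ meet, then $P$ is
exceptional.
\end{thm}

\begin{proof}
Put an endpoint of a longest edge in standard position, with that edge
along $e_1$.  Its lattice length is $1$ or $2$, since the stars of its
endpoints meet.

\medskip
\noindent{\bf Step 1.} \emph{Any vertex $w\notin2\Delta_n$ has the form
$e_j+me_i$, where $m\ge2$, both $e_i$ and $e_j$ are vertices, and
$[e_j,w]$ is an edge.}

Every star meets $N(0)$, and if $e_i$ is not a vertex, it lies on only
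one edge.  So by Lemma~\ref{lem:edge}, each vertex has one of the forms
\begin{equation}
\label{eq:vertices}
0,\quad e_i,\quad 2e_i,\quad\text{or}\quad
e_j+me_i\in N(e_i)\ \text{with $e_i$ a vertex}.
\end{equation}
Our $w$ is of the last kind, with $m\ge2$.  One edge of $P_{ij}$ at $w$
leads to $e_i$, in the direction $(1-m)e_i-e_j$.  By
\eqref{eq:vertices}, the other leads to $e_j$, to $2e_j$, or to some
$e_i+m'e_j$ with $m'\ge1$.  Its primitive direction is therefore
$-ae_i+be_j$ with $a\ge1$ and $b\ge0$.  Smoothness at $w$ gives
$a+(m-1)b=1$, so $b=0$.  By Lemma~\ref{lem:edge}(3), this edge is
$[e_j,w]$.

\medskip
\noindent{\bf Step 2.} \emph{$P$ is contained in $2\Delta_n$.}

If all edges have length $1$, this follows from Step 1.  Otherwise
$2e_1$ is a vertex and $e_1$ is not, so Step 1 shows that each $P_{1j}$
lies in $2\Delta_n$.  Then $x_1+\dots+x_n$ increases along no edge at
$2e_1$, and its maximum on $P$ is $2$.

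\medskip
\noindent{\bf Step 3.} \emph{$P$ is exceptional.}

Let $D$ be the set of $i$ with $2e_i\notin P$, that is, with $e_i$ a
vertex.  For $i\in D$ put $C_i=\{j\mid e_i+e_j\notin P\}$, a set
containing $i$.  By Step 2, the integers $m_j$ of Lemma~\ref{lem:edge}
are $0$ or $1$, so the facet inequality there reads
\begin{equation}
\label{eq:block}
\sum_{j\in C_i}x_j\le1.
\end{equation}
For $j\in C_i$, this shows that $j\in D$ and $C_i\subseteq C_j$, and
then $C_i=C_j$ by symmetry.  Thus the sets $C_i$ are the blocks of a
partition of $D$.  If $i,j\notin D$, then $e_i+e_j\in P$ by convexity.
So the lattice points of $2\Delta_n$ missing from $P$ are exactly the
points $e_i+e_j$ with $i$ and $j$ in the same block.

If there is no block, then $P=2\Delta_n$.  If there is one block, of
size $k+1$, then $P=(2\Delta_n)_k$ for $k\le n-2$ and $P=\Delta_n$ for
$k=n-1$.  Finally, suppose that $C_i\ne C_j$.  The point $e_i+e_j\in P$
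lies on the two corresponding facets \eqref{eq:block} and on $n-2$
coordinate facets.  It is thus a vertex, and any $n-1$ of these facets
meet in an edge.  If some index $l$ were outside $C_i\cup C_j$,
omitting the facet $x_l=0$ would give an edge in the direction $e_l$.
Then $e_i+e_j+e_l\in P$, contrary to Step 2.  Hence the two blocks
cover $\{1,\dots,n\}$, and $P$ is equivalent to
$\Delta_\ell\times\Delta_{n-\ell}$ with $\ell=|C_i|$.
\end{proof}

\section{The double point formula}
\label{sec:degree}

Here we set up the secant map of a smooth variety $X\subseteq\PP^r$ of
dimension $n$.  Let $B$ be the blowup of $X\times X$ along the
diagonal.  The Pl\"ucker coordinates of the line $\overline{pq}$
generate the ideal sheaf of the diagonal, so $(p,q)\mapsto
\overline{pq}$ extends to a morphism on $B$.  A point of $B$ is thus a
triple $(p,q,L)$, where either $p\ne q$ and $L=\overline{pq}$, or $p=q$
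and $L$ is a tangent line at $p$.  The lines $L$ define a bundle $\cE$
of rank $2$ on $B$, and
\[
I=\PP(\cE)=\{(p,q,L,y)\mid (p,q,L)\in B,\ y\in L\}
\]
is a smooth projective variety of dimension $2n+1$.  Projection to $y$
is a surjective morphism $f:I\to\Sec X$.

The next result is classical (see \cite[Theorem 8.2.8]{fov}).  We
include the standard computation, since it is another instance of
\eqref{eq:segre}.

\begin{prop}
\label{prop:double}
If $\dim\Sec X=2n+1$, then
\[
\deg f\cdot\deg\Sec X=(\deg X)^2-\sum_{i=0}^n\binom{2n+1}{i}
\int_X c(T_X)^{-1}H^i.
\]
\end{prop}

\begin{proof}
Let $E\subset B$ be the exceptional divisor and $H_1,H_2$ the two
pullbacks of $H$.  The bundle $\cE$ has the subbundle $\cO(-H_1)$ and
the determinant $\cO(E-H_1-H_2)$.  By \eqref{eq:segre}, the left side
is $\sum_{j=0}^{2n}\int_B H_1^{2n-j}(H_2-E)^j$.  The terms without $E$
give $(\deg X)^2$.  Since $H_1$ and $H_2$ agree on $E$, the others give
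$\sum_{m=1}^{2n}\binom{2n+1}{m+1}\int_B H_1^{2n-m}(-E)^m$.  Now put
$i=2n-m$ and use the fact that $-\sum_{m\ge1}(-E)^m$ pushes forward to
the Segre class $c(T_X)^{-1}$ of the diagonal
\cite[Corollary 4.2.2]{fulton-i}.
\end{proof}

\section{Counting secant lines at one point}
\label{sec:counting}

What remains is to find $\deg f$ for $X=X_P$ when
Theorem~\ref{thm:class} does not apply.

\subsection{Uniqueness from disjoint stars}

\begin{thm}
\label{thm:unique}
Suppose that two vertices $v,w$ of a smooth polytope $P$ have disjoint
stars.  Then $\dim\Sec X_P=2n+1$, $\deg f=2$, and a general point of
$\Sec X_P$ lies on exactly one secant line.
\end{thm}

Index the basis vectors $\delta_u$ and the coordinates $y_u$ of
$\CC^{r+1}$ by $u\in P\cap\ZZ^n$.  The \emph{chart} of a vertex $c$ is
the open set $X_P\cap\{y_c\ne0\}$, and these charts cover $X_P$.  When
$c$ is in standard position, its chart is parametrized isomorphically
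by
\[
\psi_c(t)=\sum_{u\in P\cap\ZZ^n}t^u\delta_u,\qquad t\in\CC^n
\]
(see \cite[Section 3.4]{fulton-t}).  The value and the partial
derivatives of $\psi_c$ at $0$ are the vectors $\delta_u$, $u\in N(c)$,
so these span the embedded tangent space at the fixed point
$[\delta_c]$.

We will deduce the theorem from the fiber of $f$ over
\[
z=[\delta_v+\delta_w].
\]
Note that $z\notin X_P$: the only point in the chart of $v$ whose
coordinates vanish on $N(v)\setminus\{v\}$ is $[\delta_v]$.

\begin{lem}
\label{lem:fiber}
If $(p,q,L)\in B$ and $z\in L$, then
$\{p,q\}=\{[\delta_v],[\delta_w]\}$.
\end{lem}

\begin{proof}
{\bf Step 1.} \emph{The point $p$ is not in the chart of any vertex
$c\ne v,w$.}

Suppose that it is.  Put $c$ in standard position and write
$p=[\psi_c(t)]$.  Then $z$ is the only point of $L$ where $y_0$
vanishes, so $q=[\psi_c(s)]$ is in the same chart.  Moreover,
$z=[\zeta]$, where
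\[
\zeta=\psi_c(s)-\psi_c(t)\ \text{ if } p\ne q,\qquad
\zeta=(d\psi_c)_t(\xi)\ \text{ if } p=q,
\]
for some $\xi\ne0$.  Set $\xi=s-t$ in the first case, so that
$\zeta_{e_i}=\xi_i$ in both.  The nonzero coordinates of $\zeta$ are
those at $v$ and $w$, so one of these vertices is among
$e_1,\dots,e_n$.  They are not both there, since $c$ does not lie in
both stars.  We may therefore assume that $v=e_1$ and
$\xi_2=\dots=\xi_n=0$.  It follows that
\begin{equation}
\label{eq:zeta}
\zeta_u=g(u_1)\,t_2^{u_2}\cdots t_n^{u_n}
\end{equation}
for a function $g$ with $g(0)=0$ and $g(1)=\xi_1\ne0$.

Since $\zeta_w\ne0$, we have $w_1\ge1$.  Lemma~\ref{lem:edge} at
$v=e_1$ then gives
\[
\sum_{j\ge2}(m_j-1)w_j\ge w_1-1\ge0.
\]
The only vertices on the first axis are $c$ and $v$, so $w_2,\dots,w_n$
are not all zero.  Hence some $j\ge2$ has both $w_j>0$ and $m_j\ge1$.
The first condition and $\zeta_w\ne0$ give $t_j\ne0$, and the second
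gives $e_1+e_j\in P$.  By \eqref{eq:zeta},
$\zeta_{e_1+e_j}=\xi_1t_j\ne0$, so that $w=e_1+e_j$.  A vertex cannot
be interior to the segment $[e_j,e_j+m_je_1]$, so $m_j=1$.  But then
$w\in N(v)$, a contradiction.

\medskip
\noindent{\bf Step 2.} \emph{The point $p$ is $[\delta_v]$ or
$[\delta_w]$.}

By Step 1 and symmetry, we may assume that $p=[\psi_v(t)]$, with $v$ in
standard position.  Suppose that some $t_i\ne0$.  Then $p$ is also in
the chart of the vertex $de_i$ at the far end of the $i$th edge.  So
$w=de_i$, and $d\ge3$ because the stars are disjoint.  The quadric
$Q=y_0y_{2e_i}-y_{e_i}^2$ vanishes on $X_P$, while along
$L\setminus\{z\}$ we have
\[
Q\bigl(\psi_v(t)+\lambda(\delta_v+\delta_w)\bigr)=\lambda t_i^2.
\]
Thus $L$ is not tangent to $X_P$ at $p$ and meets $X_P$ nowhere else.
This contradicts $(p,q,L)\in B$, so $t=0$.

\medskip
The same conclusion holds for $q$.  Finally, $p\ne q$, since $z$ is not
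in the tangent space at $[\delta_v]$ or at $[\delta_w]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $\iota$ be the involution of $I$ that exchanges $p$ and $q$.  By
Lemma~\ref{lem:fiber}, the fiber $f^{-1}(z)$ consists of two points,
exchanged by $\iota$.  In local coordinates at one of them, $f$ is the
map
\[
(t,s,\lambda)\longmapsto[\psi_v(t)+\lambda\psi_w(s)]
\]
near $(0,0,1)$.  The vector in brackets has value $\delta_v+\delta_w$
there, and its partial derivatives are the $\delta_u$ for $u$ in
$N(v)\setminus\{v\}$ and in $N(w)$.  As the stars are disjoint, these
$2n+2$ vectors are linearly independent.  So $f$ is an immersion at
this point.  In particular, $\dim\Sec X_P=2n+1$, and $f$ is injective
on an open neighborhood $\Omega$ of the point in the classical
topology.  Shrink $\Omega$ so that it is disjoint from $\iota\Omega$.

The set $f(I\setminus(\Omega\cup\iota\Omega))$ is compact and misses
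$z$.  Hence every point of $\Sec X_P$ near $z$ has exactly two
preimages.  A nonempty classical open subset of $\Sec X_P$ is Zariski
dense, so $\deg f=2$.  The two preimages of a general point are
exchanged by $\iota$, and they give the same secant line.
\end{proof}

\begin{rmk}
Step 1 of Lemma~\ref{lem:fiber} uses the coordinate at $e_1+e_j$, which
need not lie on an edge of $P$.  For the smooth hexagon with unit edges
it is the center.  If that coordinate is dropped, the number of secant
lines through a general point rises to three \cite[Example 5.4]{cs}.
\end{rmk}

\subsection{Proofs of the main statements}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $P$ is not exceptional, then it has two disjoint stars by
Theorem~\ref{thm:class}.  Theorem~\ref{thm:unique} and
Proposition~\ref{prop:double} now give the last row and assertion (2).

The other rows are Theorem~\ref{thm:rows}.  Assertion (1) is clear for
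$\Delta_n$ with $n\ge2$.  In rows two to four we have $n<\dim\Sec
X_P<2n+1$.  So a general point $y$ of $\Sec X_P$ is not on $X_P$, and
it lies on $\overline{pq}$ for infinitely many pairs $p\ne q$ in $X_P$.
Each line through $y$ meets $X_P$ in a finite set, so these pairs span
infinitely many lines.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stars}]
Two disjoint stars give dimension $2n+1$ by Theorem~\ref{thm:unique}.
If any two stars meet, the dimension is at most $2n$ by
Theorems~\ref{thm:class} and~\ref{thm:rows}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{conca} A.~Conca, \emph{Symmetric ladders}, Nagoya Math. J.
\textbf{136} (1994), 35--56.

\bibitem{cs} D.~Cox and J.~Sidman, \emph{Secant varieties of toric
varieties}, J. Pure Appl. Algebra \textbf{209} (2007), 651--669;
arXiv:math/0502344.

\bibitem{draisma} J.~Draisma, \emph{A tropical approach to secant
dimensions}, J. Pure Appl. Algebra \textbf{212} (2008), 349--363.

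\bibitem{fov} H.~Flenner, L.~O'Carroll and W.~Vogel, \emph{Joins and
Intersections}, Springer, Berlin, 1999.

\bibitem{fulton-t} W.~Fulton, \emph{Introduction to Toric Varieties},
Princeton University Press, Princeton, 1993.

\bibitem{fulton-i} W.~Fulton, \emph{Intersection Theory}, second
edition, Springer, Berlin, 1998.

\bibitem{galgano} V.~Galgano, \emph{Secant varieties of lines of
cominuscule varieties}, arXiv:2410.08158.

\bibitem{gs} V.~Galgano and R.~Staffolani, \emph{Identifiability and
singular locus of secant varieties to Grassmannians}, arXiv:2212.05811.

\bibitem{ht} J.~Harris and L.~Tu, \emph{On symmetric and skew-symmetric
determinantal varieties}, Topology \textbf{23} (1984), 71--84.

\bibitem{ir} P.~Ionescu and F.~Russo, \emph{Conic-connected manifolds},
arXiv:math/0701885.

\bibitem{kmz} M.~A.~Khadam, M.~Micha{\l}ek and P.~Zwiernik,
\emph{Secant varieties of toric varieties arising from simplicial
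complexes}, arXiv:1908.09671.

\bibitem{lm} A.~Laface and A.~Massarenti, \emph{Ample bodies and
Terracini loci of projective varieties}, arXiv:2304.07276.

\bibitem{lmr} A.~Laface, A.~Massarenti and R.~Rischter, \emph{On secant
defectiveness and identifiability of Segre-Veronese varieties},
arXiv:2006.02395.

\bibitem{mm} A.~Massarenti and M.~Mella, \emph{Bronowski's conjecture
and the identifiability of projective varieties}, arXiv:2210.13524.

\bibitem{moz} M.~Micha{\l}ek, L.~Oeding and P.~Zwiernik, \emph{Secant
cumulants and toric geometry}, arXiv:1212.1515.

\bibitem{ss} B.~Sturmfels and S.~Sullivant, \emph{Combinatorial secant
varieties}, Pure Appl. Math. Q. \textbf{2} (2006), 867--891.

\end{thebibliography}

\end{document}
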